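\documentclass{article}

\usepackage{amsmath,amsfonts,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{assumption}[theorem]{Assumption}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\im}{\mathrm{i}}
\newcommand{\sech}{\mathrm{sech}}
\newcommand{\mm}{\mathbf{m}}
\newcommand{\nn}{\mathbf{n}}
\newcommand{\zz}{\mathbf{z}}
\newcommand{\JJ}{\mathbf{J}}
\newcommand{\LL}{\mathbf{L}_1}
\newcommand{\Rmin}{\mathbf{R}_{\mathrm{min}}}
\newcommand{\NR}{\mathbf{NR}}
\newcommand{\HH}{\boldsymbol{\mathcal{H}}^1}
\newcommand{\bphi}{\boldsymbol{\phi}}
\newcommand{\bPhi}{\boldsymbol{\Phi}}
\newcommand{\bet}{\boldsymbol{\eta}}

\numberwithin{equation}{section}

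\begin{document}

\title{Small energy stabilization for 1D Nonlinear Klein Gordon Equations by a single virial inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Cuccagna, Maeda and Scrobogna \cite{CMS} on the local decay of small solutions of the 1D NLKG with a trapping potential. It combines one virial inequality with one compactness argument for an ordinary differential equation. The repulsivity hypothesis of \cite{CMS} is weakened to the absence of a threshold resonance.
\end{abstract}

\section{Introduction}

Fix a mass $m>0$ and a real Schwartz potential $V$ with $|V(x)|\le Ce^{-a_1|x|}$ for some $C,a_1>0$. Suppose that the discrete spectrum of $L_1=-\partial_x^2+V+m^2$ consists of the numbers $\lambda_j^2$, where
\begin{align*}
0<\lambda_1<\dots<\lambda_N<m,
\end{align*}
and let $\phi_j$ be corresponding real normalized eigenfunctions. Given $f\in C^\infty(\R,\R)$ with $f(0)=f'(0)=0$, we study real solutions $\mathbf{u}={}^t(u_1,u_2)$ of the nonlinear Klein--Gordon equation (NLKG)
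\begin{align}\label{NLKG}
\dot{\mathbf{u}}=\JJ\left(\LL\mathbf{u}+\mathbf{f}[\mathbf{u}]\right),\qquad \mathbf{u}(0)=\mathbf{u}_0,
\end{align}
where
\begin{align*}
\JJ=\begin{pmatrix}0&1\\-1&0\end{pmatrix},\quad
\LL=\begin{pmatrix}L_1&0\\0&1\end{pmatrix},\quad
\mathbf{f}[\mathbf{u}]=\begin{pmatrix}f(u_1)\\0\end{pmatrix}.
\end{align*}
The vectors $\bPhi_j={}^t(\phi_j,\im\lambda_j\phi_j)$ satisfy $\JJ\LL\bPhi_j=\im\lambda_j\bPhi_j$, so the linearized equation has localized periodic solutions.

Equation \eqref{NLKG} is locally well posed in $\HH=H^1\times L^2$, and its conserved energy is coercive near $0$. Hence, if $\delta:=\|\mathbf{u}_0\|_{\HH}$ is small, the solution is global and
\begin{align}\label{eq:orb}
\sup_{t\in\R}\|\mathbf{u}(t)\|_{\HH}\le C\delta .
\end{align}
Local energy is measured by $\|\mathbf{u}\|_{\HH_{-a}}:=\|\sech(ax)\mathbf{u}\|_{\HH}$. The discrete modes $\zz\in\C^N$ enter through a \textit{refined profile}
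\begin{align*}
\bphi[\zz]=\sum_{j=1}^N\left(z_j\bPhi_j+\bar z_j\overline{\bPhi}_j\right)+O(\|\zz\|^2),
\end{align*}
which is defined in Sect.~\ref{sec:rp}. We prove the following.

\begin{theorem}\label{thm:main}
Let Assumptions \ref{ass:generic}, \ref{ass:FGR} and \ref{ass:nonres} hold, and let $a>0$. There are $\delta_0,C_a>0$ such that every solution of \eqref{NLKG} with $\delta=\|\mathbf{u}_0\|_{\HH}<\delta_0$ can be written as
\begin{align}\label{eq:main1}
\mathbf{u}(t)=\bphi[\zz(t)]+\bet(t),\qquad \zz\in C^1(\R,\C^N),\quad \bet\in C^0(\R,\HH),
\end{align}
where
\begin{align}
\int_\R\|\bet(t)\|_{\HH_{-a}}^2\,dt&\le C_a\delta^2,\label{eq:main2}\\
\lim_{t\to\pm\infty}\zz(t)&=0.\label{eq:main3}
\end{align}
\end{theorem}

The first two assumptions are those of Cuccagna, Maeda and Scrobogna \cite{CMS}. The third follows from their repulsivity hypothesis, by Lemma \ref{lem:rep}. Given $\epsilon>0$, we therefore obtain \cite[Theorem 1.1]{CMS} by decreasing $\delta_0$ until $C_a\delta_0^2\le\epsilon$.

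The decay of $\zz$ is due to the nonlinear Fermi Golden Rule (FGR), which goes back to Sigal \cite{Sigal}. For the NLKG in dimension 3 it was developed by Soffer and Weinstein \cite{SW} and by Bambusi and Cuccagna \cite{BC}. In dimension 1, dispersion is too weak to handle a quadratic nonlinearity by Strichartz estimates. One uses instead the virial inequality of Kowalczyk, Martel and Mu\~noz \cite{KMM}. This leaves two terms to be estimated: a local $L^2$ norm of the radiation, and certain resonant monomials $\zz^\mm$.

There are two established ways to treat the first term. In \cite{CMS}, which builds on Kowalczyk and Martel \cite{KM}, the eigenvalues are removed by regularized Darboux transformations, and further virial inequalities are proved in the new variables. See Chen, Li and Yang \cite{CLY} for a recent use of this scheme. The virial--Kato method of Cuccagna and Maeda \cite{CM24a,CM24b}, see also \cite{CDM}, uses instead a cutoff at a second scale, uniform resolvent bounds and smoothing estimates. It is pointed out in \cite{CM24b}, for the Schr\"odinger equation, that this makes repulsivity unnecessary. In both methods the monomials require a separate FGR estimate.

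Here the two terms are estimated together. We regard the monomials $Z_\mm=\zz^\mm$ as additional unknowns. Up to errors which are small in local norms, $(\bet,Z)$ then solves a linear system with time independent coefficients. The three assumptions imply that this system has no nonzero time harmonic solution with $\partial_x\eta_1\in L^2$ and $\eta_1$ orthogonal to the $\phi_j$. By compactness this gives an inequality at each time frequency, and by Plancherel's theorem that inequality closes the virial estimate. Thus one functional replaces the five in \cite{CMS}. There are no transformed variables, commutator lemmas, resolvent bounds on the continuous spectrum, smoothing estimates or continuation arguments.

Several ingredients are borrowed. The refined profile is due to Cuccagna and Maeda \cite{CM21}, and Sect.~\ref{sec:rp} is a condensed form of the construction in \cite{CMS}. The virial functional is a combination of the first two functionals of \cite{KM,CMS}, with modified weights, and \eqref{eq:KMM} comes from \cite{KMM}. Removing a compact error by contradiction is a classical device for the limiting absorption principle and for linear local energy decay, see \cite{Agmon,MST}. Passing from a fixed frequency inequality to a space--time one by a slow time cutoff is familiar from control theory, see \cite{BZ}. Our contribution is to apply these two devices to the enlarged system, where they also account for the FGR. No estimate from these papers is assumed below.

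\subsection{Assumptions and refined profile}\label{sec:rp}

\begin{notation}
Constants denoted by $C$ or implicit in $\lesssim$ may depend on $m$, $V$, $f$, the profile and $a$. They never depend on the solution, on time, or on the parameters $A$ and $T$ introduced later. A dot stands for $\partial_t$ and a prime for $\partial_x$. We write $P_d$ for the orthogonal projection onto the span of the $\phi_j$, and $P_c=1-P_d$. Both act on vectors componentwise.
\end{notation}

For $\mm=(\mm_+,\mm_-)\in\N_0^{N}\times\N_0^N$ let $\overline{\mm}=(\mm_-,\mm_+)$ and
\begin{align*}
\zz^\mm=\prod_{j}z_j^{m_{+,j}}\bar z_j^{\,m_{-,j}},\quad
\omega_\mm=\sum_j(m_{+,j}-m_{-,j})\lambda_j,\quad
\|\mm\|=\sum_j(m_{+,j}+m_{-,j}).
\end{align*}
Let $\mathbf{e}^j$ be the index with $\zz^{\mathbf{e}^j}=z_j$. The relation $\nn\prec\mm$ means that $\|\nn\|<\|\mm\|$ and $n_{+,j}+n_{-,j}\le m_{+,j}+m_{-,j}$ for all $j$. The indices fall into three classes:
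\begin{itemize}
\item $\Rmin$, the minimal elements of $\mathbf{R}=\{\mm : |\omega_\mm|>m\}$ with respect to $\prec$;
\item $\mathbf{I}$, the indices $\mm$ such that $\nn\prec\mm$ for some $\nn\in\Rmin$;
\item $\NR$, all the others.
\end{itemize}
We put $Z(\zz)=(\zz^\mm)_{\mm\in\Rmin}$.

\begin{assumption}\label{ass:generic}
Let $M$ be the largest integer with $(M-1)\lambda_1<m$. If $\|\mm\|\le M$, then $|\omega_\mm|\neq m$. If $\|\mm\|\le 2M$ and $\omega_\mm=0$, then $\mm_+=\mm_-$.
\end{assumption}

\begin{lemma}\label{lem:comb}
Assumption \ref{ass:generic} has the following consequences.
\begin{enumerate}
\item Every $\mm\in\NR\cup\Rmin$ satisfies $\|\mm\|\le M$.
\item If $\mm\in\NR$, then $|\omega_\mm|<m$. If moreover $\omega_\mm=\lambda_j$, then $\zz^\mm=z_j\prod_k|z_k|^{2m_{-,k}}$.
\item The frequencies $\omega_\mm$, $\mm\in\Rmin$, are pairwise distinct.
\item For $\|\zz\|\le1$ we have $|\zz^\mm|\le\|\zz\|\,\|Z(\zz)\|$ for all $\mm\in\mathbf{I}$, and $\|\zz\|^M\lesssim\|Z(\zz)\|$.
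\end{enumerate}
\end{lemma}

\begin{proof}
Each element of $\mathbf{R}$ is minimal or lies above a minimal one. So $\mathbf{R}\cap\NR=\emptyset$, and every index above an element of $\mathbf{R}$ is in $\mathbf{I}$.

If $\|\mm\|>M$, choose $\nn=(\nn_+,0)\prec\mm$ with $\|\nn\|=M$. Then $\omega_\nn\ge M\lambda_1\ge m$ and $\omega_\nn\ne m$, so $\nn\in\mathbf{R}$ and $\mm\in\mathbf{I}$. This proves claim 1, and the first part of claim 2 follows. For the second part, apply Assumption \ref{ass:generic} to $\mm+\overline{\mathbf{e}^j}$.

Suppose that $\mm,\nn\in\Rmin$ have the same frequency, say positive. Then $(\mm_+,0)\in\mathbf{R}$, so $\mm_-=0$ by minimality. Likewise $\nn_-=0$. Assumption \ref{ass:generic} applied to $\mm+\overline{\nn}$ gives $\mm=\nn$.

The first bound in claim 4 follows from the definition of $\mathbf{I}$. Applied to the indices $(M+1)\mathbf{e}^j$, it gives the second.
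\end{proof}

Let $\mathcal{Y}$ be the algebra of functions $y\in C^1(\R,\C)$ such that $|y|+|y'|=O(e^{-c|x|})$ for some $c>0$. For $|\omega|<m$ we have
\begin{align}\label{eq:Y}
y\in H^2,\quad (L_1-\omega^2)y=q\in\mathcal{Y}\quad\Longrightarrow\quad y\in\mathcal{Y}.
\end{align}
Indeed, $y$ is bounded and $y=(2\mu)^{-1}e^{-\mu|\cdot|}*(q-Vy)$ with $\mu=\sqrt{m^2-\omega^2}$. In particular $\phi_j\in\mathcal{Y}$.

A \textit{refined profile} consists of a polynomial $\bphi[\zz]$ and a vector field $\widetilde{\zz}$ of the form
\begin{align}\label{eq:rp}
\bphi[\zz]=\sum_{\mm\in\NR}\zz^\mm\bphi_\mm,\qquad
\widetilde z_j=\left(\im\lambda_j+p_j(|z_1|^2,\dots,|z_N|^2)\right)z_j .
\end{align}
Here the $p_j$ are polynomials vanishing at $0$, and $\bphi_\mm\in\mathcal{Y}^2$, $\bphi_{\mathbf{0}}=0$, $\bphi_{\mathbf{e}^j}=\bPhi_j$, $\bphi_{\overline{\mm}}=\overline{\bphi_\mm}$. We require that no monomial $\zz^\mm$ with $\mm\in\NR$ occur in the Taylor expansion at $\zz=0$ of
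\begin{align*}
\boldsymbol{\mathcal{R}}[\zz]:=\JJ\left(\LL\bphi[\zz]+\mathbf{f}[\bphi[\zz]]\right)-D\bphi[\zz]\widetilde{\zz},
\end{align*}
where $D$ is the real differential. Let $Q[\zz]$ be the first component of $\bphi[\zz]$, and let $f_\mm\in\mathcal{Y}$ be the Taylor coefficient of $\zz^\mm$ in $f(Q[\zz])$.

\begin{proposition}\label{prop:rp}
Refined profiles exist. For each of them there is $c>0$ such that, for $\|\zz\|\le1$,
\begin{align}\label{eq:defect}
\boldsymbol{\mathcal{R}}[\zz]=-\sum_{\mm\in\Rmin}\zz^\mm\begin{pmatrix}0\\f_\mm\end{pmatrix}+\begin{pmatrix}R_1\\R_2\end{pmatrix},
\quad |R_1|+|R_1'|+|R_2|\lesssim e^{-c|x|}\|\zz\|\,\|Z(\zz)\|.
\end{align}
\end{proposition}

\begin{proof}
Start from the linear parts of \eqref{eq:rp}, for which $\boldsymbol{\mathcal{R}}=O(\|\zz\|^2)$. Let $d\ge2$, and suppose that $\bphi$ and $\widetilde{\zz}$ have degree less than $d$ and cancel all the required monomials of degree less than $d$. For $\mm\in\NR$ with $\|\mm\|=d$, let $\mathbf{b}_\mm\in\mathcal{Y}^2$ be the coefficient of $\zz^\mm$ in $\boldsymbol{\mathcal{R}}$. Since $\boldsymbol{\mathcal{R}}$ is real, it is enough to treat $\omega_\mm\ge0$ and then conjugate.

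Add $\zz^\mm\bphi_\mm$ to $\bphi$. If $\omega_\mm=\lambda_j$, also add $c_\mm\zz^\mm$ to $\widetilde z_j$, which is allowed by claim 2 of Lemma \ref{lem:comb}. Otherwise set $c_\mm=0$. The terms of lower degree do not change, and the new coefficient of $\zz^\mm$ vanishes if
\begin{align*}
(\JJ\LL-\im\omega_\mm)\bphi_\mm=\mathbf{q}:=c_\mm\bPhi_j-\mathbf{b}_\mm .
\end{align*}
For $\bphi_\mm={}^t(y_1,y_2)$ this reads
\begin{align*}
(L_1-\omega_\mm^2)y_1=-q_2-\im\omega_\mm q_1,\qquad y_2=q_1+\im\omega_\mm y_1 .
\end{align*}
As $0\le\omega_\mm<m$, the operator on the left is invertible unless $\omega_\mm=\lambda_j$ for some $j$. In that case its kernel is $\C\phi_j$, and the right hand side contains the term $-2\im\lambda_jc_\mm\phi_j$. We then choose $c_\mm$ to make the right hand side orthogonal to $\phi_j$. In both cases there is a solution, which is in $\mathcal{Y}^2$ by \eqref{eq:Y}. If $\omega_\mm=0$, then $\mm=\overline{\mm}$ and the solution is real. The construction ends at $d=M$.

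For any refined profile, the monomials in $\JJ\LL\bphi-D\bphi\,\widetilde{\zz}$ have frequencies in $(-m,m)$. So only $\JJ\mathbf{f}[\bphi]$ contributes to the indices in $\Rmin$, and this gives the sum in \eqref{eq:defect}. Expand $f$ to order $M$. The rest of $\boldsymbol{\mathcal{R}}$ is a finite sum of monomials $\zz^\mm$, $\mm\in\mathbf{I}$, with coefficients in $\mathcal{Y}^2$, plus a term $O(|Q[\zz]|^{M+1})$ in the second component. Claim 4 of Lemma \ref{lem:comb} gives the bound.
\end{proof}

From now on we fix any refined profile, and set $G_\mm:=P_cf_\mm\in\mathcal{Y}$ for $\mm\in\Rmin$.

\begin{assumption}[Fermi Golden Rule]\label{ass:FGR}
For each $\mm\in\Rmin$, the equation $L_1g=\omega_\mm^2g$ has a bounded solution $g_\mm$ with $\int G_\mm\overline{g_\mm}\,dx\neq0$.
\end{assumption}

\begin{remark}
The profile of \cite{CMS} is a refined profile in the above sense, and our $\widetilde{\zz}$ is called $\widetilde{\zz}_0+\widetilde{\zz}_1$ there. The further correction $\widetilde{\zz}_2$ of \cite{CMS} removes the discrete component of the coefficients in the sum in \eqref{eq:defect}, so that their $\mathbf{G}_\mm$ is ${}^t(G_\mm,0)$. The bounded solutions of $\JJ\LL\mathbf{g}=\im\omega_\mm\mathbf{g}$ are the vectors ${}^t(g,\im\omega_\mm g)$ with $g$ bounded and $L_1g=\omega_\mm^2g$. After multiplying $g_\mm$ by a constant, Assumption \ref{ass:FGR} is therefore the FGR hypothesis of \cite{CMS}.
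\end{remark}

\begin{assumption}[No threshold resonance]\label{ass:nonres}
The only bounded solution of $L_1h=m^2h$ is $h=0$.
\end{assumption}

The hypothesis used in its place in \cite{CMS} is phrased in terms of Darboux transformations. By Deift and Trubowitz \cite[Sect.~3]{DT}, there are real Schwartz potentials $V_1=V,V_2,\dots,V_{N+1}$ such that the operators $L_k=-\partial_x^2+V_k+m^2$ satisfy
\begin{align}\label{eq:darboux}
L_k=A_kA_k^*+\lambda_k^2,\qquad L_{k+1}=A_k^*A_k+\lambda_k^2,\qquad 1\le k\le N.
\end{align}
Here $A_k=\partial_x+\psi_k'/\psi_k$ and $\psi_k>0$ is the ground state of $L_k$. In \cite{CMS} the potential $V_D=V_{N+1}$ is required to be repulsive:
\begin{align}\label{eq:rep}
xV_D'\le0,\qquad xV_D'\not\equiv0 .
\end{align}
The next lemma serves only to compare the two hypotheses. The same implication is noted for kinks in \cite{CLY}.

\begin{lemma}\label{lem:rep}
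Condition \eqref{eq:rep} implies Assumption \ref{ass:nonres}.
\end{lemma}

\begin{proof}
Adding the identities \eqref{eq:darboux} gives $2(\psi_k'/\psi_k)^2=V_k+V_{k+1}+2(m^2-\lambda_k^2)$, so $\psi_k'/\psi_k$ is bounded. Let $h\ne0$ be a real bounded solution of $L_kh=m^2h$. Then $h''$ is bounded, and hence so is $h'$. Thus $y=A_k^*h$ is a bounded solution of $L_{k+1}y=m^2y$. It is nonzero because $A_ky=(m^2-\lambda_k^2)h$.

If Assumption \ref{ass:nonres} fails, we obtain in $N$ steps a real bounded $y\neq0$ with $y''=V_Dy$. By \eqref{eq:rep}, $V_D\ge0$ and $V_D\not\equiv0$. Therefore $(y^2)''=2(y')^2+2V_Dy^2\ge0$. A bounded convex function on $\R$ is constant, so $y'=0$ and $V_Dy^2=0$. This forces $y=0$, a contradiction.
\end{proof}

\section{Main estimates and proof of Theorem \ref{thm:main}}\label{sec:main}

Fix $\kappa\in(0,\min(a,1)]$ so small that, for $\rho(x):=e^{-\kappa|x|}$, the following finitely many functions are $O(\rho^3)$: the potential $V$, the $\bphi_\mm$ and their first derivatives, the $f_\mm$ and $G_\mm$ with $\mm\in\Rmin$, and the weight $e^{-c|x|}$ in \eqref{eq:defect}. For $A\ge2/\kappa$ let $\zeta_A(x):=e^{-|x|/A}$. All sums over $\mm$ now run over $\Rmin$.

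We work with triples $U=(h_1,h_2,Z)$, where $h_1,h_2$ are complex valued functions and $Z\in\C^{\Rmin}$. The enlarged linear system has the generator
\begin{align*}
\mathcal{L}U:=\Big(h_2,\ -L_1h_1-\sum_\mm Z_\mm G_\mm,\ (\im\omega_\mm Z_\mm)_\mm\Big).
\end{align*}
We use the three quadratic quantities
\begin{align*}
X_A(U)^2&:=\|(\zeta_Ah_1)'\|_{L^2}^2+\|\rho h_2\|_{L^2}^2,\\
Y(U)^2&:=\|\rho h_1\|_{L^2}^2+\|Z\|^2,\\
\|U\|_\rho^2&:=\|\rho h_1\|_{L^2}^2+\|\rho h_2\|_{L^2}^2+\|Z\|^2 .
\end{align*}
Differentiating $\rho h_1=e^{-(\kappa-1/A)|x|}\zeta_Ah_1$, we get
\begin{align}\label{eq:loc}
\|(\rho h_1)'\|_{L^2}\le\|(\zeta_Ah_1)'\|_{L^2}+\kappa\|\rho h_1\|_{L^2}.
\end{align}

The theorem follows from three statements. The first two concern the solution $\mathbf{u}$.

\begin{proposition}[Modulation]\label{prop:mod}
For small $\delta$ there is a decomposition \eqref{eq:main1} with $P_d\bet=0$ and $\|\zz\|+\|\bet\|_{\HH}\lesssim\delta$ at all times. The triple $U=(\eta_1,\eta_2,Z(\zz))$ solves
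\begin{align}\label{eq:U}
\dot U=\mathcal{L}U+\big(r_1,\ r_2-f(\eta_1),\ r_3\big),
\end{align}
where $(r_1,r_2,r_3)\in C^0(\R,H^1\times L^2\times\C^{\Rmin})$ and
\begin{align}\label{eq:r}
\|\rho^{-2}r_1\|_{H^1}+\|\rho^{-2}r_2\|_{L^2}+\|r_3\|+\|\rho f(\eta_1)\|_{L^2}\lesssim\delta\,Y(U).
\end{align}
\end{proposition}

\begin{proposition}[Virial estimate]\label{prop:vir}
There is a constant $K>0$, independent of $A$, with the following property. If $A\ge2/\kappa$ and $A^2\delta$ is small enough, there is $\mathcal{I}\in C^1(\R,\R)$ such that $|\mathcal{I}|\lesssim A\delta^2$ and
\begin{align}\label{eq:vir}
X_A(U)^2\le4\dot{\mathcal{I}}+K\,Y(U)^2 .
\end{align}
\end{proposition}

The third statement is linear and does not involve time.

\begin{proposition}[Fixed frequency estimate]\label{prop:freq}
For every $K>0$ there is $A\ge2/\kappa$ such that
\begin{align}\label{eq:freq}
2K\,Y(W)^2\le X_A(W)^2+A\,\|(\im\tau-\mathcal{L})W\|_\rho^2
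\end{align}
for all $\tau\in\R$ and all $W=(h_1,h_2,Z)\in H^2\times L^2\times\C^{\Rmin}$ with $P_dh_1=0$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:main} assuming Propositions \ref{prop:mod}--\ref{prop:freq}]
Take $K$ from Proposition \ref{prop:vir}, then $A$ from Proposition \ref{prop:freq}, and then $\delta$ small. Write $X=X_A(U(t))$ and $Y=Y(U(t))$. Both are bounded functions of $t$. For $T\ge1$ let $\theta(t)=e^{-|t|/T}$, so that
\begin{align*}
\int|\partial_t(\theta^2)|\,dt=2,\qquad \int\dot\theta^2\,dt\le1 .
\end{align*}
Multiplying \eqref{eq:vir} by $\theta^2$ and integrating by parts, we obtain
\begin{align}\label{eq:one}
\int\theta^2X^2\,dt\le CA\delta^2+K\int\theta^2Y^2\,dt .
\end{align}

The function $\theta U$ is integrable and square integrable in time, with values in $H^1\times L^2\times\C^{\Rmin}$. The same holds, with values in $L^2\times L^2\times\C^{\Rmin}$, for
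\begin{align*}
\mathcal{E}:=(\partial_t-\mathcal{L})(\theta U)=\dot\theta U+\theta\big(r_1,\ r_2-f(\eta_1),\ r_3\big).
\end{align*}
By \eqref{eq:r} we have $\|\mathcal{E}\|_\rho\lesssim\delta(|\dot\theta|+\theta Y)$. Let $W(\tau)$ be the Fourier transform of $\theta U$ in time. Then $(\im\tau-\mathcal{L})W(\tau)=\widehat{\mathcal{E}}(\tau)$. By this equation the first component of $W(\tau)$ is in $H^2$, and it is annihilated by $P_d$. We may thus integrate \eqref{eq:freq} in $\tau$. Plancherel's theorem for Hilbert space valued functions gives
\begin{align}\label{eq:two}
2K\int\theta^2Y^2\,dt\le\int\theta^2X^2\,dt+CA\delta^2\Big(1+\int\theta^2Y^2\,dt\Big).
\end{align}

All these integrals are finite. If $CA\delta^2\le K/2$, then \eqref{eq:one} and \eqref{eq:two} imply $\int\theta^2(X^2+Y^2)\,dt\lesssim A\delta^2$. Letting $T\to\infty$, we conclude that
\begin{align*}
\int_\R(X^2+Y^2)\,dt\lesssim A\delta^2 .
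\end{align*}
Since $\kappa\le a$, inequality \eqref{eq:loc} gives $\|\bet\|_{\HH_{-a}}\lesssim\|\rho\bet\|_{\HH}\lesssim X+Y$, and \eqref{eq:main2} follows. Finally, $Z(\zz(t))$ is square integrable, and its derivative is bounded by \eqref{eq:U} and \eqref{eq:r}. So it tends to $0$ as $t\to\pm\infty$. Claim 4 of Lemma \ref{lem:comb} gives \eqref{eq:main3}.
\end{proof}

\section{Proof of Proposition \ref{prop:mod}}

The differential at $0$ of the map $\zz\mapsto P_d\bphi[\zz]$ is $\mathbf{w}\mapsto\sum_j(w_j\bPhi_j+\bar w_j\overline{\bPhi}_j)$. This is an isomorphism from $\C^N$ onto the real $2N$--dimensional space $P_d\HH$. By the inverse function theorem and \eqref{eq:orb}, the equation $P_d\bphi[\zz(t)]=P_d\mathbf{u}(t)$ defines $\zz(t)=O(\delta)$. It is of class $C^1$, because $P_d\mathbf{u}$ is. Then $\bet=\mathbf{u}-\bphi[\zz]$ satisfies $P_d\bet=0$ and $\|\eta_1\|_{L^\infty}\lesssim\|\bet\|_{\HH}\lesssim\delta$. In particular $\|\rho f(\eta_1)\|_{L^2}\lesssim\delta Y$, where $Y=Y(U)$.

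Set $\mathbf{w}=\dot{\zz}-\widetilde{\zz}$. By \eqref{NLKG} and \eqref{eq:defect},
\begin{align}\label{eq:eta}
\dot{\bet}+D\bphi[\zz]\mathbf{w}=\JJ\LL\bet-\begin{pmatrix}0\\ f(\eta_1)+\sum_\mm\zz^\mm f_\mm\end{pmatrix}+\mathbf{q},
\end{align}
where, with $Q=Q[\zz]$,
\begin{align*}
\mathbf{q}={}^t\big(R_1,\ R_2-f(Q+\eta_1)+f(Q)+f(\eta_1)\big).
\end{align*}
Let $\|\mathbf{h}\|_\Sigma:=\|\rho^{-2}\mathbf{h}\|_{\HH}$. We have
\begin{align*}
|f(Q+\eta_1)-f(Q)-f(\eta_1)|\lesssim|Q|\,|\eta_1|\lesssim\delta\rho^3|\eta_1| ,
\end{align*}
so \eqref{eq:defect} yields $\|\mathbf{q}\|_\Sigma\lesssim\delta Y$. Note also that $\|P_d\mathbf{h}\|_\Sigma\lesssim\|\rho\mathbf{h}\|_{L^2}$. In particular $P_c$ is bounded for the norm $\|\cdot\|_\Sigma$.

Apply $P_d$ to \eqref{eq:eta}. It annihilates $\dot{\bet}$ and $\JJ\LL\bet$, and $P_dD\bphi[\zz]$ has a uniformly bounded inverse. Hence $\|\mathbf{w}\|\lesssim Y$.

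Next apply $P_c$. This gives the first two components of \eqref{eq:U}, with
\begin{align*}
{}^t(r_1,r_2)=P_c\mathbf{q}-P_cD\bphi[\zz]\mathbf{w}+{}^t\big(0,P_df(\eta_1)\big).
\end{align*}
Since $P_cD\bphi[0]=0$, each of the three terms is $O(\delta Y)$ in the norm $\|\cdot\|_\Sigma$.

Finally, every $\mm\in\Rmin$ has $\|\mm\|\ge2$. By the form of $\widetilde{\zz}$ in \eqref{eq:rp},
\begin{align*}
\frac{d}{dt}\zz^\mm=D(\zz^\mm)\widetilde{\zz}+D(\zz^\mm)\mathbf{w}
=\big(\im\omega_\mm+O(\delta^2)\big)\zz^\mm+O(\delta\|\mathbf{w}\|).
\end{align*}
This is the third component of \eqref{eq:U}, with $\|r_3\|\lesssim\delta Y$. The formulas show that the $r_k$ are continuous in time. \qed

\section{Proof of Proposition \ref{prop:vir}: the virial inequality}

Write $\zeta=\zeta_A$, $v=\zeta\eta_1$, $X=X_A(U)$ and $Y=Y(U)$. Define
\begin{align*}
\varphi(x):=\int_0^x\zeta^2\,dy,\qquad S:=\varphi\,\partial_x+\frac12(\zeta^2-\rho^2),\qquad \mathcal{I}:=-\int\eta_2\,S\eta_1\,dx .
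\end{align*}
We have $|\varphi|\le\min(|x|,A)$, so $|\mathcal{I}|\lesssim A\delta^2$. For real $h\in H^1$, an integration by parts gives $\int hSh\,dx=-\frac12\|\rho h\|_{L^2}^2$.

By \eqref{eq:U},
\begin{align}\label{eq:free}
\dot\eta_1=\eta_2+r_1,\qquad \dot\eta_2=\eta_1''-m^2\eta_1-f(\eta_1)+s,
\end{align}
where the real function $s=r_2-V\eta_1-\sum_\mm\zz^\mm G_\mm$ satisfies $\|\rho^{-2}s\|_{L^2}\lesssim Y$. It follows that
\begin{align}\label{eq:Idot}
\dot{\mathcal{I}}=\frac12\|\rho\eta_2\|_{L^2}^2-\frac{m^2}{2}\|\rho\eta_1\|_{L^2}^2+B_1+B_2+B_3,
\end{align}
where
\begin{align*}
B_1&=\int\Big(\big(\zeta^2-\tfrac12\rho^2\big)(\eta_1')^2+(\zeta\zeta'-\rho\rho')\eta_1\eta_1'\Big)dx,\\
B_2&=\int f(\eta_1)S\eta_1\,dx,\qquad
B_3=-\int\big(s\,S\eta_1+\eta_2\,Sr_1\big)dx .
\end{align*}
The term $B_1$ is $-\int\eta_1''S\eta_1\,dx$ after one integration by parts. To justify \eqref{eq:Idot} in the energy space, mollify \eqref{eq:free} in $x$ and pass to the limit in the identity integrated in time. This is possible because the coefficients of $S$ are bounded and Lipschitz, so that every term is continuous in $(\eta_1,\eta_2)\in\HH$ and in the source $(r_1,s-f(\eta_1))\in\HH$.

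We first estimate $B_1$. For real $y\in H^1$ we have $\int\mathrm{sgn}(x)\,yy'\,dx=-y(0)^2$. Since $\zeta\eta_1'=v'+A^{-1}\mathrm{sgn}(x)\,v$, we obtain
\begin{align*}
B_1&=\int\zeta\eta_1'\,v'\,dx-\frac12\|(\rho\eta_1)'\|_{L^2}^2+\frac{\kappa^2}{2}\|\rho\eta_1\|_{L^2}^2\\
&\ge\|v'\|_{L^2}^2-A^{-1}\eta_1(0)^2-\frac12\|(\rho\eta_1)'\|_{L^2}^2 ,
\end{align*}
where $\eta_1(0)$ is the value at $x=0$. The same formula with $y=\rho\eta_1$ gives $\eta_1(0)^2\le Y\|(\rho\eta_1)'\|_{L^2}$. By \eqref{eq:loc}, therefore,
\begin{align*}
B_1\ge\frac12\|v'\|_{L^2}^2-CY(X+Y).
\end{align*}

Next let $F(u)=\int_0^uf$. Since $\rho\le\zeta$,
\begin{align*}
|B_2|=\Big|\int\Big(\frac12(\zeta^2-\rho^2)\eta_1f(\eta_1)-\zeta^2F(\eta_1)\Big)dx\Big|\lesssim\mathcal{N}:=\int\zeta^2|\eta_1|^3dx .
\end{align*}
We bound $\mathcal{N}=\int e^{|x|/A}|v|^3dx$ as in \cite{KMM}. Integrate by parts on each half line. The boundary terms vanish at infinity and are nonpositive at $0$. Thus
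\begin{align*}
\mathcal{N}\le3A\int e^{|x|/A}v^2|v'|\,dx=3A\int\zeta\eta_1^2|v'|\,dx\le3A\|\eta_1\|_{L^\infty}^{1/2}\mathcal{N}^{1/2}\|v'\|_{L^2},
\end{align*}
and so
\begin{align}\label{eq:KMM}
\mathcal{N}\le9A^2\|\eta_1\|_{L^\infty}\|v'\|_{L^2}^2\lesssim A^2\delta X^2 .
\end{align}

Finally, $|\varphi|\le|x|\lesssim\rho^{-1}$ uniformly in $A$. With \eqref{eq:loc} and \eqref{eq:r} this gives
\begin{align*}
|B_3|\lesssim\|\rho^{-2}s\|_{L^2}\|\rho\eta_1\|_{H^1}+\|\rho\eta_2\|_{L^2}\|\rho^{-2}r_1\|_{H^1}\lesssim Y(X+Y).
\end{align*}

Inserting the three bounds in \eqref{eq:Idot}, we find
\begin{align*}
\dot{\mathcal{I}}\ge\Big(\frac12-CA^2\delta\Big)X^2-CY(X+Y),
\end{align*}
with $C$ independent of $A$. If $CA^2\delta\le1/8$, Young's inequality gives \eqref{eq:vir}. \qed

\section{A rigidity lemma: the Fermi Golden Rule}

This is the only step that uses Assumptions \ref{ass:FGR} and \ref{ass:nonres}. Note that a function $h$ with $h'\in L^2(\R)$ is $O((1+|x|)^{1/2})$, so that $Vh$ and $\phi_jh$ decay exponentially.

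\begin{lemma}\label{lem:rigid}
Let $\tau\in\R$, $Z\in\C^{\Rmin}$ and $h\in H^1_{\mathrm{loc}}(\R,\C)$. Suppose that $h'\in L^2$, that $\int h\phi_j\,dx=0$ for all $j$, and that
\begin{align}\label{eq:stat}
(L_1-\tau^2)h+\sum_\mm Z_\mm G_\mm=0,\qquad(\tau-\omega_\mm)Z_\mm=0\ \text{ for all }\mm\in\Rmin .
\end{align}
Then $h=0$ and $Z=0$.
\end{lemma}

\begin{proof}
Suppose first that $\tau^2=m^2$. Then $Z=0$, because $|\omega_\mm|>m$. So $h''=Vh$ decays exponentially. As $h'\in L^2$, the limits of $h'$ at $\pm\infty$ are zero, and $h'$ also decays exponentially. Thus $h$ is bounded, and $h=0$ by Assumption \ref{ass:nonres}.

Now let $\tau^2\ne m^2$. Since $h''\in H^{-1}$, the equation
\begin{align*}
(m^2-\tau^2)h=h''-Vh-\sum_\mm Z_\mm G_\mm
\end{align*}
shows that $h\in H^{-1}$. Hence $(1-\partial_x^2)h\in H^{-1}$, that is, $h\in H^1$. Using the equation again we get $h\in H^2$, so $h$ and $h'$ tend to $0$ at infinity.

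Suppose that $Z_\mm\neq0$ for some $\mm$. Then $\tau=\omega_\mm$, and all the other components of $Z$ vanish by claim 3 of Lemma \ref{lem:comb}. The functions $g_\mm$ and $g_\mm''$ are bounded, hence so is $g_\mm'$. Testing \eqref{eq:stat} against $g_\mm$ on $[-R,R]$, we obtain
\begin{align*}
Z_\mm\int G_\mm\overline{g_\mm}\,dx=\lim_{R\to\infty}\Big[h'\,\overline{g_\mm}-h\,\overline{g_\mm'}\Big]_{-R}^{R}=0 .
\end{align*}
This contradicts Assumption \ref{ass:FGR}. So $Z=0$ and $L_1h=\tau^2h$.

If $\tau^2<m^2$, then $h$ lies in the span of the $\phi_j$ and is orthogonal to them, so $h=0$. If $\tau^2-m^2=k^2$ with $k>0$, then $E=|h'|^2+k^2|h|^2$ satisfies $|E'|\le k^{-1}|V|E$ and tends to $0$ at infinity. As $V\in L^1$, Gronwall's inequality gives $E\equiv0$.
\end{proof}

\section{Proof of Proposition \ref{prop:freq}}

Suppose that the statement is false for some $K$. Then \eqref{eq:freq} fails for $A=n$, for every integer $n\ge2/\kappa$. So there are $\tau_n\in\R$ and $W_n=(h_1^n,h_2^n,Z^n)$ with $P_dh_1^n=0$ and
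\begin{align}\label{eq:contr}
Y(W_n)=1,\qquad X_n(W_n)^2+n\,\|(\im\tau_n-\mathcal{L})W_n\|_\rho^2<2K .
\end{align}
In particular, as $n\to\infty$,
\begin{align}
\rho\,(\im\tau_nh_1^n-h_2^n)&\to0\quad\text{in }L^2,\label{eq:c1}\\
\rho\,\Big(\im\tau_nh_2^n+L_1h_1^n+\sum_\mm Z^n_\mm G_\mm\Big)&\to0\quad\text{in }L^2,\label{eq:c2}\\
(\tau_n-\omega_\mm)Z^n_\mm&\to0\quad\text{for all }\mm\in\Rmin.\label{eq:c3}
\end{align}
By \eqref{eq:c1} and \eqref{eq:c3},
\begin{align*}
|\tau_n|=|\tau_n|\,Y(W_n)\le\|\rho h_2^n\|_{L^2}+\max_\mm|\omega_\mm|+o(1),
\end{align*}
and the right hand side is bounded by \eqref{eq:contr}. Passing to a subsequence, we have $\tau_n\to\tau$ and $Z^n\to Z$.

The functions $v_n=\zeta_nh_1^n$ satisfy $\|v_n'\|_{L^2}^2\le2K$ and $\|\rho v_n\|_{L^2}\le1$. They are therefore equicontinuous, and $|v_n(x)|\le C_K(1+|x|)^{1/2}$. Along a further subsequence they converge locally uniformly to a function $h$ with $h'\in L^2$. Since $\zeta_n\to1$ and $\zeta_n\ge\rho^{1/2}$, we have
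\begin{align*}
h_1^n\to h\ \text{ pointwise},\qquad|\rho h_1^n|\le C_K\,\rho^{1/2}(1+|x|)^{1/2}.
\end{align*}
By dominated convergence, $\rho h_1^n\to\rho h$ in $L^2$. Consequently
\begin{align}\label{eq:norm}
\|\rho h\|_{L^2}^2+\|Z\|^2=1,\qquad\int h\phi_j\,dx=0\ \text{ for all }j.
\end{align}

By \eqref{eq:c1}, $\rho h_2^n\to\im\tau\rho h$ in $L^2$. Passing to the limit in \eqref{eq:c2}, in the sense of distributions, and in \eqref{eq:c3}, we see that $(\tau,h,Z)$ solves \eqref{eq:stat}. Lemma \ref{lem:rigid} gives $h=0$ and $Z=0$, which contradicts \eqref{eq:norm}. \qed

\end{document}
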